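\documentclass[11pt]{amsart}

\title[Finite type invariants of virtual knots]
  {Finite type invariants of virtual knots do not detect the trefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
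\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}[section]
\newtheorem{convention}{Convention}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that no Goussarov--Polyak--Viro finite type invariant of closed virtual knots, with values in any abelian group, distinguishes the trefoil from the unknot.
The same holds for every knot built from the unknot by cabling and connected sum.
Hence the Polyak algebra does not embed in the inverse limit of its truncations, which answers a question of Goussarov, Polyak and Viro for closed virtual knots.
The proof evaluates Gauss diagram formulae on the iterates of a loop that pushes strands along a framed knot, and combines the result with the Galois action on braid groups.
We also show that the invariants with values in $\Z/p^k\Z$ are constant on all classical knots when $p$ is an odd regular prime.
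\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about a family of knot invariants is whether it tells all knots apart.
For Vassiliev invariants of classical knots the answer is unknown.
Goussarov, Polyak and Viro \cite{GPV} proposed to approach it through the virtual knots of Kauffman \cite{Ka}, that is, arbitrary Gauss diagrams up to Reidemeister moves.

In their theory the elementary operation is to erase an arrow.
The invariants of finite type for this operation are the invariants of virtual knots given by Gauss diagram formulae.
The free abelian group on virtual knots is identified with the Polyak algebra $\cP$, and the universal invariant of order $n$ takes values in a finitely generated quotient $\cP_n$.
Classical knots embed in virtual knots, and finite type invariants restrict to Vassiliev invariants.
So Vassiliev invariants would separate classical knots if the map
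\begin{equation}\label{eq:GPV}
\cP\longrightarrow\varprojlim\cP_n
\end{equation}
were injective, and \cite[Section 3]{GPV} asks whether it is.
The question has a version for closed knots and a version for long knots; see \cite[Section 13.3]{CDM} for the latter.
In this paper virtual knots are closed, and ``finite type'' is meant in the sense of \cite{GPV}.

Some facts are known in low orders.
There is no nonconstant invariant of order at most $2$, while the orders $3$, $4$ and $5$ contribute $1$, $4$ and $17$ independent invariants \cite{GPV,BHLR}.
Ito and Sakurai \cite{IS} construct, for each $n$, nontrivial knots that look trivial up to order $n$.
Their knots depend on $n$.
We show that the trefoil looks trivial in every order and for every group of coefficients.

A \textbf{graph knot} is a classical knot obtained from the unknot $U$ by cablings and connected sums.
For a classical knot $J$ and a classical pattern $g$, we write $J*g$ for the untwisted satellite.

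\begin{maintheorem}\label{thm:A}
Let $v$ be a finite type invariant of virtual knots with values in an arbitrary abelian group, and let $J$ be a graph knot.
Then
\[
v(J*g)=v(U*g)
\]
for every classical pattern $g$ such that $U*g$ is a knot.
In particular, $v(J)=v(U)$.
\end{maintheorem}

\begin{corollary}\label{cor:GPV}
The map \eqref{eq:GPV} is not injective.
All torus knots, and the untwisted Whitehead doubles of all torus knots, have the same image as the unknot in every $\cP_n$.
\end{corollary}

An argument in characteristic zero could show at most that $J-U$ is a torsion element of $\cP_n$.
The main difficulty is to treat all primes, including those that are small compared with the order.

For classical knots in general, what we can prove depends on the Bernoulli numbers $B_d$.

\begin{maintheorem}\label{thm:B}
Let $p$ be an odd prime which does not divide the numerator of $B_d/d$ for any even $d$ with $2\le d\le n$.
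Then every invariant of virtual knots of order at most $n$ with values in $\Z/p^k\Z$ is constant on classical knots.
If $p$ is an odd regular prime, this holds for all $n$.
\end{maintheorem}

\begin{corollary}\label{cor:order}
For every classical knot $K$, the class of $K-U$ in $\cP_n$ has finite order, and every odd prime dividing this order is irregular.
For $n\le 11$ the order is a power of $2$.
\end{corollary}

One step of our proof resembles the work of Zhang \cite{Zh} on combinatorial 1-cocycles.
He evaluates Gauss diagram formulae along canonical paths, such as the arc that pushes a knot along a framed knot.
The diagrams along such a path are so uniform that an inclusion--exclusion argument shows the result to be of finite type.
We apply a similar argument to the loop that pushes $s$ parallel strands along a framed knot.
The closures of its iterates are the cables of the knot.
Modulo $p^k$, a suitable iterate becomes an element of order $s$, and such elements are rigid when $p\nmid s$.
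Pushing a classical pattern around a closed diagram then lets us replace all the real crossings of the cable by virtual ones.
This is the one step that fails for long knots.
It shows that certain cables with very many strands look trivial.
A Galois twist of the category of tangles carries the conclusion down to the trefoil.

Several ingredients come from earlier work.
The twist is Drinfeld's \cite{Dr}.
Its action on tangles, including the correction of cups and caps, is due to Kassel and Turaev \cite{KT} and Furusho \cite{Fu}.
We identify this correction by using the fact that the $(a,1)$-cable of the unknot is the unknot.
This is a $p$-adic form of the argument ``$n\cdot0=0$'' by which Bar-Natan, Le and Thurston \cite{BLT} computed the Kontsevich integral of the unknot.
Polynomial behaviour along twist sequences is studied in \cite{Ei}.
The closest phenomenon occurs for closed welded knots, where all finite type invariants are constant \cite{BD,MY19}.
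That result does not bear on \eqref{eq:GPV}, since closed virtual knots have many nonconstant invariants.

Our results leave the classical problem untouched, and they leave the following questions open.

\begin{question}
Do finite type invariants separate long virtual knots?
\end{question}

\begin{question}\label{q:irr}
Is there a finite type invariant of closed virtual knots, with values in a $2$-group or in a $p$-group with $p$ irregular, which is not constant on classical knots?
\end{question}

Remark~\ref{rem:691} gives a candidate of order $12$ for $p=691$.

\subsection{Plan of the paper}

Section~\ref{sec:GD} introduces the inclusion--exclusion lemma and an equivalence relation on framed knots.
In Section~\ref{sec:push} we push strands along a knot and show that certain long cables are equivalent to an unknot.
In Section~\ref{sec:Galois} we twist the category of tangles to produce a knot that is equivalent to its own cables.
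Theorem~\ref{thm:A} is proved in Section~\ref{sec:graph} and Theorem~\ref{thm:B} in Section~\ref{sec:regular}.

\subsection{AI declaration}

This paper, including its proofs, was written by an AI system.
No computer calculation is used.

\section{Gauss diagrams and satellites}\label{sec:GD}

\subsection{Finite type invariants}

Gauss diagrams are signed and carry no base point.

\begin{definition}[\cite{GPV}]
An invariant $v$ of virtual knots has \textbf{order at most $n$} if
\[
\sum_{E'\subset E}(-1)^{|E'|}\,v(D-E')=0
\]
for every Gauss diagram $D$ and every set $E$ of $n+1$ arrows of $D$.
\end{definition}

Put $F(D)=\sum_{D'\subset D}(-1)^{|D-D'|}v(D')$, where $D'$ runs over the subdiagrams of $D$.
Then $F$ vanishes on diagrams with more than $n$ arrows, and
\begin{equation}\label{eq:GDF}
v(D)=\sum_{D'\subset D}F(D').
\end{equation}
So the values of $v$ generate a finitely generated abelian group.
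In such a group, every nonzero element has a nonzero image in some $\Z/p^k\Z$.
It therefore suffices to study invariants with values in these rings.

The restriction of $v$ to classical knots is a Vassiliev invariant of order at most $n$ \cite{GPV}.
We extend $v$ by zero to links that are not knots.

The next lemma resembles the inclusion--exclusion argument of \cite[Section 6]{Zh}, with arcs of the circle in place of singular crossings.

\begin{lemma}\label{lem:blocks}
Let $A_0,\dots,A_{2n}$ be disjoint unions of arcs in the circle of a Gauss diagram $D$.
For $S\subset\{0,\dots,2n\}$, let $D_S$ be obtained by erasing every arrow with an endpoint in $\bigcup_{i\in S}A_i$.
If $v$ has order at most $n$, then $\sum_S(-1)^{|S|}v(D_S)=0$.
\end{lemma}

\begin{proof}
Expand each term by \eqref{eq:GDF}.
A subdiagram with at most $n$ arrows has no endpoint in some $A_i$.
It occurs in $D_S$ if and only if it occurs in $D_{S\cup\{i\}}$, so its contributions cancel in pairs.
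\end{proof}

\begin{convention}\label{conv}
From here to the end of Section~\ref{sec:Galois} we fix $n$, a prime $p$ and the ring $R=\Z/p^k\Z$.
We also fix a power $q$ of $p$ such that
\[
(1+X)^q\equiv1 \pmod{(p^k,\,X^{2n+1})}\quad\text{in }\Z[X].
\]
The letter $v$ denotes an invariant of order at most $n$ with values in $R$.
\end{convention}

\subsection{Satellites}

Let $Y$ be a finite sequence of signs.
A \textbf{pattern} is a classical oriented tangle $g$ from $Y$ to $Y$, and $\cl(g)$ is its closure.
The \textbf{$Y$-parallel} $D^{(Y)}$ of a diagram $D$ replaces each strand by parallel strands in the plane, oriented according to $Y$.
The $Y$-parallel of a positive curl is the full twist, denoted by $\theta_Y$.

Let $C$ be a classical or virtual knot diagram.
We write $C*g$ for $C^{(Y)}$ with $g$ inserted at one point.
The pattern can be pushed along $C$.
It passes a real crossing because it is classical, and it passes a virtual crossing by a detour move.
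Hence $C*g$ does not depend on the point of insertion.
It depends only on $g$ and on $C$ with its blackboard framing.

We write $C+e$ for $C$ with the framing increased by $e$, and $U_e$ for the unknot with framing $e$.
Thus $U_0*g=\cl(g)$ and $(C+e)*g=C*(\theta_Y^e\,g)$.

\begin{definition}
Two framed classical knots are \textbf{equivalent}, written $C\approx C'$, if $v(C*g)=v(C'*g)$ for every $v$ as in Convention~\ref{conv} and every pattern $g$.
\end{definition}

Let $\cJ^m$ be the $R$-span of the classical singular tangles with $m$ double points, each double point standing for the difference of its two resolutions.
Then $\cJ^l\cJ^m\subset\cJ^{l+m}$, and $v$ vanishes on the closures of elements of $\cJ^{n+1}$.

\begin{lemma}\label{lem:approx}
Let $C$ and $C'$ be framed classical knots.
\begin{enumerate}[label=(\roman*)]
\item If $C\approx C'$, then $C+e\approx C'+e$ for every integer $e$.
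\item If $C\approx C'$ and $h$ is a pattern diagram whose closure is a knot, then $C*h\approx C'*h$, with the blackboard framings.
\item $C+q\approx C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $g$ by $\theta_Y^e\,g$.
For (ii), note that $(C*h)*g=C*h'$, where $h'$ is $h^{(Y)}$ with $g$ inserted.
For (iii), we have $\theta_Y-1\in\cJ$, so $\theta_Y^q-1\in\cJ^{n+1}$.
\end{proof}

Let $\delta_a=\sigma_1\cdots\sigma_{a-1}$ in the braid group $B_a$.
For coprime $a$ and $s$, the knot $C*\delta_a^s$ is the $(a,s)$-cable of the framed knot $C$.
It lies on the boundary torus of a neighbourhood of $C$.
If $C$ has framing $w$, then the cable has blackboard framing $a^2w+s(a-1)$, and the torus gives it the framing $a(aw+s)$.
So the torus framing exceeds the blackboard framing by $s$.

\section{Pushing strands along a knot}\label{sec:push}

\subsection{Elements of finite order}

The following is the usual averaging proof that representations of a finite group are rigid.

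\begin{lemma}\label{lem:rigid}
Let $s$ be prime to $p$, and let $G\to\Z/s\Z$ be a surjective homomorphism with kernel $P$.
Let $G_1$ be the preimage of $1$.
Suppose that $h\colon G_1\to R$, extended linearly, satisfies
\begin{enumerate}[label=(\alph*)]
\item $h(\gamma\beta\gamma^{-1})=h(\beta)$,
\item $h\bigl((\gamma_0-1)\cdots(\gamma_{2n}-1)\beta\bigr)=0$
\end{enumerate}
for all $\beta\in G_1$ and $\gamma,\gamma_0,\dots,\gamma_{2n}\in P$.
If $q\mid a$ and $a\equiv1\pmod s$, then $h(\beta^a)$ does not depend on $\beta\in G_1$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $R[P]$, and put $\Lambda=R[G]/I^{2n+1}R[G]$.
By (b), $h$ is defined on the image of $R[G_1]$ in $\Lambda$.
By (a), $h(xy)=h(yx)$ for $x\in R[P]$ and $y\in R[G_1]$.

Take $\beta,\beta'\in G_1$ and put $\varepsilon=\beta^a$ and $\varepsilon'=\beta'^{\,a}$.
These elements lie in $G_1$.
Since $\beta^s,\beta'^{\,s}\in P$ and $q\mid a$, we have $\varepsilon^s=\varepsilon'^{\,s}=1$ in $\Lambda$.
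The element
\[
u=\frac1s\sum_{i=0}^{s-1}\varepsilon^i\,\varepsilon'^{\,-i}
\]
lies in $1+I$, so it has an inverse in the image of $R[P]$.
In $\Lambda$ it satisfies $\varepsilon u=u\varepsilon'$.
Hence $h(\varepsilon)=h(u\varepsilon'u^{-1})=h(\varepsilon')$.
\end{proof}

\subsection{Long cables}

\begin{proposition}\label{prop:long}
Let $s\ge2$ be prime to $p$, and let $a$ be a positive multiple of $q$ with $a\equiv1\pmod s$.
Then, for every framed classical knot $C$,
\[
C*\delta_a^s\approx U_{-s}.
\]
\end{proposition}

\begin{proof}
Fix $v$ and a pattern $g$.
We apply Lemma~\ref{lem:rigid} twice.

\smallskip
\emph{Step 1: removing the companion.}
Use the framing to identify a collar of the torus around $C$ with $\mathbb A\times\mu$.
Here $\mu$ is a meridian, and $\mathbb A$ is the product of a longitude with a radial interval.
A braid $\beta$ on $s$ strands in the annulus $\mathbb A$ closes up along $\mu$ to a link $K(\beta)$, which we frame by the radial direction.
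This framed link depends only on the conjugacy class of $\beta$.

Let $\zeta$ be the braid that rotates $s$ equally spaced points on the core of $\mathbb A$ by $1/s$ of a turn.
Together with the ordinary generators $\sigma_i$, it generates the braid group of $\mathbb A$.
With the appropriate direction of $\mu$, the knot $K(\zeta^a)$ is the $(a,s)$-cable of $C$ with the torus framing:
\begin{equation}\label{eq:zeta}
K(\zeta^a)=(C*\delta_a^s)+s.
\end{equation}

Let $c$ be the permutation of $\zeta$, which is an $s$-cycle.
Let $G$ be the group of annular braids whose permutation is a power of $c$.
Then $P$ is the group of pure annular braids.
Put $h(\beta)=v(K(\beta)*g)$ for $\beta\in G_1$.
Condition (a) is clear.

For (b) we draw $K(\beta)$.
Thicken a blackboard framed diagram of $C$ to a band, and choose a rectangle $Q$ in the band away from the crossings.
The braid runs across the band, from one edge to the other, with its $s$ base positions in $Q$.
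A letter $\sigma_i^{\pm1}$ is drawn inside $Q$.
A letter $\zeta^{\pm1}$ shifts the strands by one position and sends the outermost strand once along the whole band, parallel to $C$.
The closing arcs return underneath the band at a place outside $Q$.
They are the same for all $\beta$, and we let them carry the pattern and any curls needed for the framing.

A pure subword $\gamma$ occupies $s$ arcs, each of which returns to its initial position.
Omitting $\gamma$ replaces them by short arcs without crossings.
The crossings between the other arcs, and their order along the knot, do not change.
So in the Gauss diagram of $K(\beta)*g$, omitting $\gamma$ erases exactly the arrows with an endpoint on the parallels of these arcs.
Now (b) follows from Lemma~\ref{lem:blocks} applied to the word $\gamma_0\cdots\gamma_{2n}\beta$.

Choose a braid $\beta_0$ with permutation $c$ that is supported in a disc of $\mathbb A$.
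Lemma~\ref{lem:rigid} gives
\begin{equation}\label{eq:step1}
v(K(\zeta^a)*g)=v(K(\beta_0^a)*g).
\end{equation}
The product of this disc with $\mu$ is an unknotted solid torus, and the radial framing of its core is zero.
Hence $K(\beta_0^a)$ is the ordinary closure of $\beta_0^a\in B_s$, with the blackboard framing.

\smallskip
\emph{Step 2: removing the real crossings.}
Now let $G$ be the group of virtual braids on $s$ strands whose permutation is a power of $c$.
Put $h(\beta)=v(\cl(\beta)*g)$ for $\beta\in G_1$.
The relations of the virtual braid group and conjugation are realised by second and third Reidemeister moves and by virtual moves.
These moves are compatible with taking parallels, and $g$ can be pushed out of their way.
So $h$ is well defined and satisfies (a).
As in Step 1, omitting a pure subword erases the arrows on its arcs, so Lemma~\ref{lem:blocks} gives (b).

Let $\beta_1$ be a braid with permutation $c$ and only virtual crossings.
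Then $\cl(\beta_1^a)*g$ has the same Gauss diagram as $\cl(g)$.
Lemma~\ref{lem:rigid} gives
\[
v(\cl(\beta_0^a)*g)=v(\cl(\beta_1^a)*g)=v(U_0*g).
\]
With \eqref{eq:zeta} and \eqref{eq:step1}, this shows that $(C*\delta_a^s)+s\approx U_0$.
Lemma~\ref{lem:approx}(i) finishes the proof.
\end{proof}

\section{Galois twists of tangles}\label{sec:Galois}

Everything in this section is classical.
Let $\cC$ be the $R$-linear category of unframed oriented tangles modulo $\cJ^{n+1}$.
It is a strict ribbon category \cite{Tu}, with braiding $c$, twist $\theta$, and cups and caps
\[
\coev_Y\colon\varnothing\to Y\otimes Y^*,\qquad \ev_Y\colon Y^*\otimes Y\to\varnothing.
\]
The trace of $g\in\End(Y)$ is its closure:
\begin{equation}\label{eq:trace}
\tr(g)=\ev_Y\circ c_{Y,Y^*}\circ(\theta_Y\,g\otimes1)\circ\coev_Y.
\end{equation}
Each $v$ defines a linear map $\End(\varnothing)\to R$.

The pure braid group $PB_m$ acts on $Y_1\otimes\cdots\otimes Y_m$ by automorphisms congruent to $1$ modulo $\cJ$.
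So the action factors through the finite ring $R[PB_m]/I^{n+1}$, where $I$ is the augmentation ideal.
This ring does not depend on the objects $Y_i$.
In particular profinite braids act on $\cC$, and the $q$-th power of a pure braid acts trivially.

\subsection{The twisted category}

We use the following form of the Galois action.
Part (1) is the defining property of the Grothendieck--Teichm\"uller group \cite[Section 4]{Dr}, together with the fact that $\Gal(\overline\Q/\Q)$ maps to this group \cite{Dr,Ih}.
Part (2) is proved in \cite{IM}.

\begin{theorem}[Drinfeld, Ihara, Ihara--Matsumoto]\label{thm:GT}
Let $\tau\in\Gal(\overline\Q/\Q)$ have cyclotomic character $\lambda\in\widehat\Z^\times$.
There is an element $f$ of the closed commutator subgroup of the free profinite group $\widehat F_2$ with the following properties.
\begin{enumerate}
\item Consider a strict braided category on which the pure braid groups act through finite quotients. Then
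\[
c'=c\,(c^2)^{(\lambda-1)/2},\qquad
\Phi_{X,Y,Z}=f(c^2_{X,Y}\otimes1,\;1\otimes c^2_{Y,Z})
\]
are the braiding and the associator of a new braided monoidal structure with the same tensor product.
Here $c^2_{X,Y}=c_{Y,X}c_{X,Y}$.
\item Put $y_i=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$. The formula
\[
\tau(\sigma_i)=f(y_i,\sigma_i^2)^{-1}\,\sigma_i^\lambda\,f(y_i,\sigma_i^2)
\]
defines an automorphism of $\widehat B_a$.
It lifts the outer action of $\tau$ on the geometric fundamental group of the space of monic squarefree polynomials of degree $a$.
\end{enumerate}
\end{theorem}

Let $\cC'$ be $\cC$ with the structure (1).
Comparing the two formulae, we see that a braid $\beta\in B_a$ acts in $\cC'$, on the left-parenthesised power $Y^{\otimes a}$, as $\tau(\beta)$ acts in $\cC$.

\begin{lemma}\label{lem:delta}
The element $\tau(\delta_a)$ is conjugate to $\delta_a^\lambda$ in $\widehat B_a$.
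\end{lemma}

\begin{proof}
The map $t\mapsto X^a-t$ from $\mathbb G_m$ to the space of monic squarefree polynomials is defined over $\Q$.
It sends a generator of $\pi_1(\mathbb G_m(\mathbb C))$ to the rotation of a regular $a$-gon by $2\pi/a$, which is conjugate to $\delta_a$.
On the geometric fundamental group of $\mathbb G_m$, the element $\tau$ acts by $\lambda$.
\end{proof}

\begin{lemma}\label{lem:ribbon}
The category $\cC'$ is a ribbon category with twist $\theta^\lambda$.
There is a long knot diagram $M$ of writhe zero such that the trace of $\cC'$ is
\[
\tr'(g)=\tr\bigl(M^{(Y)}g\bigr)
\]
for every object $Y$ and every $g\in\End(Y)$.
\end{lemma}

\begin{proof}
In the identity $\theta_{X\otimes Y}=c^2_{X,Y}(\theta_X\otimes\theta_Y)$, the two factors commute.
Raising it to the power $\lambda$ shows that $\theta^\lambda$ is a twist for $c'$.

Regard $F_2$ as the subgroup of $PB_3$ generated by $\sigma_1^2$ and $\sigma_2^2$.
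Choose $\varphi\in[F_2,F_2]$ with the same image as $f$ in $R[PB_3]/I^{n+1}$.
Then
\[
z_Y=(1\otimes\ev_Y)\circ\Phi_{Y,Y^*,Y}\circ(\coev_Y\otimes1)
\]
is the $Y$-parallel of the long knot diagram $Z=(1\otimes\ev)\circ\varphi\circ(\coev\otimes1)$.
This diagram has writhe zero because $\varphi$ is a product of commutators.
Since $z_Y-1\in\cJ$, we have $z_Y^q=1$.
So $z_Y^{-1}=M^{(Y)}$, where $M$ is the connected sum of $q-1$ copies of $Z$.

Put $\ev'_Y=\ev_Y$ and $\coev'_Y=(z_Y^{-1}\otimes1)\circ\coev_Y$.
By the naturality of $\Phi$, the zigzag identity on $Y$ holds in $\cC'$.
It follows formally that the zigzag on $Y^*$ is an idempotent.
This idempotent is congruent to $1$ modulo the nilpotent ideal $\cJ$, so it equals $1$.
Thus $\cC'$ has duals.
The twist is compatible with them, since $\ev_Y\circ(\theta_{Y^*}^\lambda\otimes1)=\ev_Y\circ(1\otimes\theta_Y^\lambda)$.

Finally, $\theta_{Y\otimes Y^*}\circ\coev_Y=\coev_Y$ gives
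$c^2_{Y,Y^*}\circ\coev_Y=(\theta_Y^{-2}\otimes1)\circ\coev_Y$.
Formula \eqref{eq:trace} for $\cC'$ therefore reads
\[
\tr'(g)=\ev_Y\circ c_{Y,Y^*}\circ\bigl(\theta_Y^{\lambda-(\lambda-1)}\,g\,z_Y^{-1}\otimes1\bigr)\circ\coev_Y=\tr(g\,z_Y^{-1}).\qedhere
\]
\end{proof}

\subsection{A knot equivalent to its own cables}

\begin{proposition}\label{prop:fixed}
Let $m$ be a positive integer and let $s$ be prime to $mq$.
There is a classical knot $M$ with framing zero such that
\[
M*\delta_a^s\approx M+s(a-1)
\]
for every positive divisor $a$ of $m$.
\end{proposition}

\begin{proof}
The cyclotomic character is surjective, so we can choose $\tau$ with $\lambda\equiv s\pmod{mq}$.
Let $M$ be given by Lemma~\ref{lem:ribbon}; we use the same letter for its closure.
Let $g\in\End(Y)$ be a pattern, and put $g_1=g\otimes1\in\End(Y^{\otimes a})$.

The closure of $\delta_a$ is the unknot with framing $a-1$.
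So in any ribbon category, the trace of $\delta_a\circ g_1$ equals the trace of $g$ composed with the $(a-1)$-th power of the twist \cite[Chapter I]{Tu}.
We apply this in $\cC'$ and translate it to $\cC$ by Lemma~\ref{lem:ribbon}:
\begin{equation}\label{eq:fixed}
\tr\bigl(M^{(Y^{\otimes a})}\,\tau(\delta_a)^{(Y)}\,g_1\bigr)
=\tr\bigl(M^{(Y)}\,\theta_Y^{\lambda(a-1)}\,g\bigr).
\end{equation}

The braid $\delta_a^a$ is pure, so $\delta_a^{aq}$ acts trivially on $Y^{\otimes a}$.
Hence $\delta_a^\lambda$ acts as $\delta_a^s$.
The action of $\widehat B_a$ factors through a finite quotient.
So by Lemma~\ref{lem:delta}, $\tau(\delta_a)$ acts as $\gamma\delta_a^s\gamma^{-1}$ for some $\gamma\in B_a$.
The framed knots $M*(\gamma\delta_a^s\gamma^{-1})$ and $M*\delta_a^s$ are isotopic.
Thus the left side of \eqref{eq:fixed} is the class of $(M*\delta_a^s)*g$.
Since $\theta_Y^\lambda=\theta_Y^s$, the right side is the class of $(M+s(a-1))*g$.
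Now apply $v$.
\end{proof}

\section{Graph knots}\label{sec:graph}

\begin{proposition}\label{prop:torus}
For every $n$, $p$ and $k$, every torus knot with framing zero is equivalent to $U_0$.
\end{proposition}

\begin{proof}
Taking mirror images preserves the class of invariants of order at most $n$ and the class of patterns.
So it suffices to consider $T(a,s)$ with coprime $a,s\ge2$.
Since $T(a,s)=T(s,a)$, we may assume that $p\nmid s$.

Choose a positive multiple $a'$ of $q$ with $a'\equiv1\pmod s$.
Then $s$ is prime to $aa'q$.
Let $M$ be given by Proposition~\ref{prop:fixed} for $m=aa'$.
We first use the divisor $a'$.
By Proposition~\ref{prop:long}, Proposition~\ref{prop:fixed} and Lemma~\ref{lem:approx}(iii), in this order,
\[
U_{-s}\approx M*\delta_{a'}^s\approx M+s(a'-1)\approx M-s.
\]
Hence $M\approx U_0$.
Next we use the divisor $a$, together with Lemma~\ref{lem:approx}(i) and (ii):
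\[
U_0*\delta_a^s\approx M*\delta_a^s\approx M+s(a-1)\approx U_{s(a-1)}.
\]
The left side is $T(a,s)$ with framing $s(a-1)$.
Lowering both framings by $s(a-1)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Section~\ref{sec:GD}, we may assume that $v$ takes values in $\Z/p^k\Z$.
We must show that every graph knot with framing zero is equivalent to $U_0$.

Suppose that $J\approx U_0$.
By Lemma~\ref{lem:approx}(ii), a cable $J*\delta_a^s$ is equivalent to the torus knot $U_0*\delta_a^s$.
These two knots have the same framing.
By Lemma~\ref{lem:approx}(i) and Proposition~\ref{prop:torus}, the cable with framing zero is equivalent to $U_0$.

If also $J'\approx U_0$, let $h$ be a long diagram of $J'$ with writhe zero.
Then $J\mathbin{\#}J'=J*h\approx U_0*h=J'\approx U_0$.
The theorem follows by induction on the number of cablings and connected sums.
\end{proof}

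\begin{proof}[Proof of Corollary~\ref{cor:GPV}]
Apply Theorem~\ref{thm:A} to the universal invariant with values in $\cP_n$, with the trivial pattern and with the Whitehead pattern.
Non-isotopic classical knots are distinct as virtual knots \cite[Section 1.5]{GPV}.
So $T(2,3)-U$ is a nonzero element of the kernel of \eqref{eq:GPV}.
\end{proof}

\section{Regular primes}\label{sec:regular}

We now take alternating sums of the relations of Theorem~\ref{thm:A} and compute their leading terms.
In this section, diagrams and the filtration $\cJ^m$ have coefficients in $\Z[1/2]$.
Jacobi diagrams are regarded as combinations of chord diagrams by the STU relation, and they satisfy the AS and IHX relations \cite{BN}.
The \textbf{symbol} of an element of $\cJ^m$ is its class in $\cJ^m/\cJ^{m+1}$, written as a combination of diagrams of degree $m$.

\subsection{Wheels}

A \textbf{$d$-wheel} is a cycle of length $d$ with a spoke at each vertex, the vertices being oriented by a planar drawing.
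A \textbf{$d$-wheel diagram} is a chord diagram on the circle together with a $d$-wheel whose spokes all end on the circle.
A $1$-wheel diagram is zero by AS.

\begin{lemma}\label{lem:wheels}
The following hold for diagrams on the circle.
\begin{enumerate}[label=(\roman*)]
\item If some component of a Jacobi diagram has exactly one cycle, of length $d$, then the diagram is a combination of $d$-wheel diagrams.
\item Modulo $(d-1)$-wheel diagrams, a $d$-wheel diagram does not depend on the order of the spokes around the cycle, and it vanishes if $d$ is odd.
\item Every chord diagram of degree $N$ is congruent, modulo wheel diagrams, to the diagram with $N$ isolated chords.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Remove all trivalent vertices outside that cycle by STU, working inwards from the circle.

(ii) By IHX, exchanging two neighbouring spokes changes the diagram by one whose cycle has length $d-1$, and (i) applies.
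By AS, reversing the order of the spokes multiplies the diagram by $(-1)^d$.

(iii) We first show that a forest with a trivalent vertex is a combination of wheel diagrams.
We use induction on the number of components.
By STU, exchanging two adjacent legs changes the forest either by a forest with fewer components or by a diagram with exactly one cycle.
So, modulo wheel diagrams, the forest does not depend on the order of its legs.
Two of its legs meet at a vertex, so it is congruent to its negative, and hence to zero.
Finally, by STU, two chord diagrams of the same degree differ by a combination of such forests.
\end{proof}

\subsection{The alternating sum of parallels}

Let $L$ be a string link on $d$ strands and let $S\subset[d]=\{1,\dots,d\}$.
We obtain $\pi_S(L)$ by keeping the strands in $S$ and replacing the others by trivial strands behind them.
The maps $\pi_S$ are multiplicative, and $\pi_S\pi_T=\pi_{S\cap T}$.
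For a long knot $M$ with framing zero, let $M^{(d)}$ be its parallel on $d$ equally oriented strands, and put
\[
M_S=\pi_S(M^{(d)}),\qquad E_d(M)=\sum_{S\subset[d]}(-1)^{d-|S|}M_S.
\]
Let $\Delta_M$ be the symmetric Alexander polynomial with $\Delta_M(1)=1$, and put
\[
\kappa_d(M)=\Bigl(\frac{\mathrm d}{\mathrm dx}\Bigr)^{d}\log\Delta_M(e^x)\Big|_{x=0}.
\]

We need three standard facts from clasper theory.
Let $\cL$ be the set of string links on $d$ strands up to $C_{d+1}$-equivalence, and let $\cL_j$ be the subset of $C_j$-trivial ones, so that $\cL_1=\cL$.
Let $1\le j\le d$.
\begin{enumerate}[label=(C\arabic*)]
\item The set $\cL$ is a group and $\cL_j/\cL_{j+1}$ is abelian. Surgery on tree claspers maps the integer combinations of tree diagrams of degree $j$, modulo AS and IHX, onto $\cL_j/\cL_{j+1}$. See \cite{Ha,CT,MY10}.
\item String links that are $C_{d+1}$-equivalent agree modulo $\cJ^{d+1}$. If $B\in\cL_j$ is represented by a combination $x$ of trees, then $B-1\in\cJ^j$, with symbol $x$. See \cite[Section 6]{Ha}.
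\item In this situation, the Milnor invariants of length $j+1$ of the $i$-th longitude of $B$ are given by the Lie element obtained by rooting the trees of $x$ at their legs on the $i$-th strand. See \cite{HM}.
\end{enumerate}

\begin{lemma}\label{lem:E}
Let $d\ge2$ be even.
Then $E_d(M)\in\cJ^d$.
Its symbol is a combination of diagrams with one leg on each strand, in which every component has exactly one cycle.
The coefficients of the $d$-wheels in this combination add up to $\pm\kappa_d(M)/2$.
\end{lemma}

\begin{proof}
List the nonempty subsets of $[d]$ in order of increasing size.
Define $B_T\in\cL$ recursively by the ordered products
\[
M_T=\prod_{\varnothing\ne T'\subset T}B_{T'}.
\]
Applying $\pi_S$ and using induction on $|T|$, we find that $\pi_S(B_T)=B_T$ if $T\subset S$, and $\pi_S(B_T)=1$ otherwise.
Inclusion--exclusion gives, modulo $\cJ^{d+1}$,
\begin{equation}\label{eq:covers}
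E_d(M)\equiv\sum_{\substack{T_1<\dots<T_r\\ T_1\cup\dots\cup T_r=[d]}}(B_{T_1}-1)\cdots(B_{T_r}-1).
\end{equation}

The longitude of $M$ lies in every term of the lower central series of its group.
So all Milnor invariants of the $M_S$ vanish.
Therefore those of the $B_T$ vanish up to length $d+1$.

Fix $T$ and put $m=|T|$.
If $m=1$, then $B_T$ is a local knot and lies in $\cL_2$.
Let $m\ge2$, and suppose that $B_T\in\cL_j$.
The endomorphism $\pi_T\prod_{i\in T}(1-\pi_{[d]\setminus\{i\}})$ of $\cL_j/\cL_{j+1}$ fixes the class of $B_T$.
It fixes a tree that meets exactly the strands in $T$, and it kills every other tree.
So $B_T$ is represented by a combination $x$ of trees with $j+1$ legs that meet exactly the strands in $T$.

For $j<m-1$ there are no such trees.
For $j=m-1$ each tree has one leg on each strand of $T$.
Rooting at a fixed strand identifies these trees, modulo AS and IHX, with the multilinear part of a free Lie ring.
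So $x=0$ by (C3).
Hence $B_T\in\cL_m$.

For $j=m$, each tree has two legs on one strand $i\in T$ and one leg on each other strand of $T$.
The Milnor invariants coming from different $i$ have different multidegrees.
Fix $i$, and forget the order of the two legs on that strand.
Over $\Z[1/2]$, rooting at another strand identifies these trees, modulo AS and IHX, with a homogeneous part of a free Lie algebra.
So by (C3), $x$ is a combination of differences of two trees that differ only in the order of those legs.
By STU, such a difference is a connected diagram with one cycle and one leg on each strand of $T$.

By (C2), each $B_T-1$ lies in $\cJ^{|T|}$.
So $E_d(M)\in\cJ^d$, and only the partitions of $[d]$ in \eqref{eq:covers} contribute to its symbol.
This proves the first two assertions.
A diagram in the symbol is either a $d$-wheel or contains a cycle of length less than $d$.

Let $\epsilon$ be the sum of the coefficients of the $d$-wheels.
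We compute it with the Vassiliev invariant $v_0=\kappa_d/(2\cdot d!)$, which has order $d$.
Up to a global sign, its weight system takes a diagram $D$ to the coefficient of the $d$-wheel in $\chi^{-1}(D)$, where $\chi$ is the symmetrisation isomorphism \cite{BG,KSA}.
The terms of $\chi^{-1}(D)$ arise from $D$ by joining legs, so they contain the cycles of $D$.
A connected diagram of degree $d$ with unordered legs and a single cycle of length less than $d$ has two legs at one vertex, so it vanishes.
Thus the weight system has the same value $\pm1$ on all $d$-wheels, and it vanishes on diagrams with a shorter cycle.
Hence $v_0(\cl(\delta_dE_d(M)))=\pm\epsilon$.

On the other hand, $\cl(\delta_dM_S)$ is a satellite of $M$ with an unknotted pattern of winding number $|S|$.
Its Alexander polynomial is $\Delta_M(t^{|S|})$.
Therefore
\[
\pm\epsilon=\frac{\kappa_d(M)}{2\cdot d!}\sum_{S\subset[d]}(-1)^{d-|S|}|S|^d=\frac{\kappa_d(M)}2.\qedhere
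\]
\end{proof}

\subsection{Constancy on classical knots}

For even $d\ge2$, the formula for the Alexander polynomial of a torus knot and the expansion
$\log\frac{\sinh(x/2)}{x/2}=\sum_{d\ge2}\frac{B_d}{d}\frac{x^d}{d!}$ give
\begin{equation}\label{eq:kappa}
\kappa_d(T(a,b))=\frac{B_d}{d}\,(a^d-1)(b^d-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $b>1$ be a primitive root modulo $p^2$, and let $M$ be the long torus knot $T(p,b)$ with framing zero.
We claim that $\kappa_d(M)$ is prime to $p$ for every even $d$ with $2\le d\le n$.
If $(p-1)\nmid d$, then $B_d/d$ is $p$-integral, and it is a $p$-adic unit by hypothesis.
So are the other two factors in \eqref{eq:kappa}.
If $(p-1)\mid d$, then $B_d$ has valuation $-1$ by the theorem of von Staudt and Clausen.
The valuation of $b^d-1$ exceeds that of $d$ by $1$, and the claim follows again.
See \cite[Chapter 5]{Wa} for these facts.

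Let $v$ have order at most $n$ and values in $\Z/p^k\Z$.
Suppose that $v$ is not constant on classical knots.
Let $N$ be the order of its restriction, so that $1\le N\le n$, and let $w\ne0$ be the weight system of degree $N$.
We show by induction on $d$ that $w$ vanishes on all $d$-wheel diagrams.
For odd $d$ the inductive step is Lemma~\ref{lem:wheels}(ii).

Let $d$ be even, and consider a $d$-wheel diagram $W$ of degree $N$.
Remove the wheel and cut the circle at the ends of the spokes.
This gives a chord diagram of degree $N-d$ on $d$ strands.
Realise it by a singular pattern $g$ on $d$ equally oriented strands, whose closure joins the strands as in $W$.

For each nonempty $S$, the knot $\cl(gM_S)$ is a satellite with companion $M$, the pattern being $g$ with the strands outside $S$ closed up.
By Theorem~\ref{thm:A}, we have $v(\cl(gM_S))=v(\cl(g))$ for all $S$.
Hence
\[
v\bigl(\cl(g\,E_d(M))\bigr)=0.
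\]
By Lemma~\ref{lem:E}, the element $\cl(g\,E_d(M))$ lies in $\cJ^N$, so the left side is the value of $w$ on its symbol.
The terms with a cycle of length less than $d$ contribute nothing, by Lemma~\ref{lem:wheels}(i) and the inductive hypothesis.
Each $d$-wheel contributes $w(W)$, by Lemma~\ref{lem:wheels}(ii).
So
\[
\tfrac12\kappa_d(M)\,w(W)=0,
\]
and $w(W)=0$.
This completes the induction.

The weight system $w$ also vanishes on diagrams with an isolated chord.
By Lemma~\ref{lem:wheels}(iii), $w=0$, which is a contradiction.

Finally, let $p$ be an odd regular prime.
By Kummer's criterion and Kummer's congruences \cite[Chapter 5]{Wa}, $p$ does not divide the numerator of any $B_d/d$ with $d$ even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let $p$ satisfy the hypothesis of Theorem~\ref{thm:B}; the prime $3$ always does.
Then $K-U$ is killed by every homomorphism $\cP_n\to\Z/p^k\Z$.
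Since $\cP_n$ is finitely generated, $K-U$ has finite order prime to $p$.
The numerator of $B_d/d$ is $\pm1$ for $d=2,4,6,8,10$, which gives the last assertion.
\end{proof}

\begin{remark}\label{rem:691}
We have $B_{12}/12=-691/32760$.
By \eqref{eq:kappa} and the satellite formula for the Alexander polynomial, the Vassiliev invariant $\kappa_{12}\bmod691$ takes the same value on $J*g$ and $U*g$ for every graph knot $J$.
It is not constant, since it equals $12!$ on a knot with Conway polynomial $1+z^{12}$.
So the hypothesis of Theorem~\ref{thm:B} cannot be removed by using the relations of Theorem~\ref{thm:A} alone.
We do not know whether $\kappa_{12}\bmod 691$ extends to a finite type invariant of closed virtual knots.
\end{remark}

\end{document}
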